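\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\numberwithin{equation}{section}

\begin{document}

\title[Bernstein--Sato ideals from a regular sequence]
{Zeroes of Bernstein--Sato ideals for tame and free arrangements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bath described the zeroes of the Bernstein--Sato ideals of a factored free hyperplane arrangement in terms of its intersection lattice. We give a short proof of his formula. It uses only basic properties of logarithmic derivations and textbook commutative algebra: one regular sequence takes the place of duality, symmetry, and characteristic cycles. The proof covers every factorization of a possibly non-reduced arrangement and needs none of the side conditions in the original statement, one degenerate case of which we correct.

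With the acyclicity lemma added, the same method gives Bath's formula for the roots in $[-1,0)$ of a tame arrangement.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f \in R = \C[x_1,\dots,x_n]$ be a product of homogeneous linear forms, with repetitions allowed, and let $F=(f_1,\dots,f_r)$ be a tuple of polynomials whose product is $f$. Write $D$ for the Weyl algebra, $S$ for the variables $s_1,\dots,s_r$, and $F^S=f_1^{s_1}\cdots f_r^{s_r}$. The chain rule makes $R[\frac1f][S]F^S$ a $D[S]$-module. Given a second factorization $f=f'g$, the \emph{Bernstein--Sato ideal} $B_{f'F}^{g}$ is the set of $b \in \C[S]$ such that
\begin{equation}\label{eqn-functional}
b \, f'F^S \in D[S]\, g f' F^S .
\end{equation}
For $f'=1$ this is the ideal $B_F$ studied by Budur \cite{Budur}. For $F=(f)$ we write $B_{f'f}^g$; if also $f'=1$, it is generated by the Bernstein--Sato polynomial of $f$.

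The exponential of the zero locus $\V(B_F)$ is a topological invariant \cite{BVWZ}, but the locus itself is more delicate. Walther found two arrangements with the same intersection lattice whose Bernstein--Sato polynomials have different roots \cite{Walther}. This cannot happen for free arrangements. Maisonobe computed $B_F$ for a reduced free arrangement factored into linear forms \cite{Maisonobe}. The main theorem of Bath's paper \cite[Theorem 1.4]{Bath} extends the computation to coarser factorizations, to non-reduced $f$, and to $f'\neq 1$, provided that $\deg f' \leq 4$ and that $(f',F)$ is an ``unmixed pair up to units.''

Maisonobe and Bath follow Narv\'aez-Macarro \cite{Narvaez} in computing a $D[S]$-dual by means of a Spencer complex. The dual yields a symmetry of the ideal and, through the theory of relative holonomic modules, the purity of its zero locus. Later, Wu \cite{Wu} and Bath \cite{BathNote} proved specialization theorems for passing between factorizations, and Bath proved principality for tame arrangements. The work closest to ours is that of Guo, Wu, and Xiang \cite{GWX}, who treat arbitrary shifts for the factorization into linear forms. They bound the multiplicities of a relative characteristic cycle by the Hilbert function of an Artinian complete intersection. They then force equality using Wu's formula for the total multiplicity and Terao's factorization theorem. Their proof also takes as input Maisonobe's description of the annihilator of $F^S$, Ziegler's restriction theorem, and the principality and radicality theorems of \cite{BathNote}. The proof below assumes none of these results.

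We need some notation to state the formulae. For an edge $X$ of the arrangement, let $r(X)$ be its codimension and $d_{X,\red}$ the number of distinct hyperplanes containing it. Let $d_X$, $d_X'$, and $d_{X,k}$ count, with multiplicity, the linear factors of $f$, $f'$, and $f_k$ that vanish on $X$. Put
\begin{equation}\label{eqn-intro P}
P_X=\sum_k d_{X,k}s_k+r(X)+d_X', \qquad \rho_X=d_{X,\red}+d_X-d_X'-2r(X).
\end{equation}

\medskip

In Section 2 we bound the dimension of the variety cut out by the symbols of the logarithmic derivations that kill $f'F^S$. For a free arrangement the bound says that these symbols, followed by $g$ and then by the symbols of $\partial_1,\dots,\partial_n$, form a regular sequence. The first $n+1$ terms give a presentation of $Q=D[S]f'F^S/D[S]gf'F^S$ and show that $B_{f'F}^g$ is principal.

In Section 3 we trap $B_{f'F}^g$ between two ideals built from the graded pieces of $Q/\sum_i\partial_iQ$. These pieces are finitely generated $\C[S]$-modules. The last $n$ terms of the regular sequence compute their associated graded modules exactly, so a single Hilbert series shows both which hyperplanes occur in the zero locus and which do not. This is the main simplification. The computation is made with one variable for each hyperplane, and finite generation lets us specialize it to any factorization.

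In Section 4 we deduce the two formulae. The first is \cite[Theorem 1.3]{Bath}.

\begin{thm}\label{thm-tame}
Let $f=f'g$ define a central tame arrangement, possibly non-reduced. Then
\[
\V(B_{f'f}^g)\cap[-1,0)=\bigcup_{X \text{ \normalfont indecomposable}}\left\{-\frac{i}{d_X} \;\middle|\; i \in \mathbb{Z},\ r(X)+d_X'\leq i\leq d_X\right\}.
\]
\end{thm}

The second is the main theorem.

\begin{thm}\label{thm-free}
Let $f=f'g$ define a central free arrangement, possibly non-reduced, and let $F$ be any factorization of $f$. Set
\[
\Pi=\prod_{\substack{X \text{ \normalfont indecomposable}\\ X\subseteq \V(g)}}\ \prod_{j=0}^{\rho_X}(P_X+j).
\]
Then $B_{f'F}^g$ is principal, it contains $\Pi$, and $\V(B_{f'F}^g)=\V(\Pi)$. If $F$ is a factorization into linear forms, then $B_{f'F}^g=\C[S]\cdot\Pi$. In particular, the roots of the Bernstein--Sato polynomial of $f$ are the numbers $-i/d_X$, where $X$ is indecomposable and $i$ is an integer with $r(X)\leq i\leq d_X+d_{X,\red}-r(X)$.
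\end{thm}

There is no hypothesis on $\deg f'$ or on unmixedness. The condition $X\subseteq\V(g)$ is absent from \cite[Theorem 1.4]{Bath}. Under the hypotheses made there it matters in only one configuration, where the formula can fail without it; see Remark \ref{rmk-comparison}. Theorem \ref{thm-free} is essentially what \cite{GWX} and \cite{BathNote} give when combined, so our contribution is the proof. We neither use nor reprove the results of \cite{Bath} on divisors other than arrangements.

Several ideas below are borrowed. The ideal of symbols is the generalized Liouville ideal of \cite{Walther,BathAnn}, and the complex used in the tame case comes from \cite{CDFV,Walther}. Working modulo $\sum_i\partial_iQ$ is a module version of the ``right constant term'' argument in \cite{Maisonobe,Bath}, and it is related to the use of top de Rham cohomology in \cite{WaltherGeneric}. The induction over edges is modelled on \cite[Proposition 10]{Maisonobe}. For linear $g$, the Artinian complete intersection in Proposition \ref{prop-support} and the relevance of its Hilbert series are due to \cite{GWX}.

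\section{The Module $Q$ and its Associated Graded Module}

In this section we fix notation, carry out the dimension count on which the paper rests, and draw its first consequences.

\subsection{Arrangements and Weights} \text{ }

Let $A$ be a finite nonempty set of linear hyperplanes $H=\V(l_H)$ in $\C^n$, and let $f_{\red}=\prod_H l_H$.

\begin{define}
An \emph{edge} is an intersection of members of $A$; we count $\C^n$ as an edge. The arrangement is \emph{essential} if the origin, written $0$, is an edge. It is \emph{decomposable} if, in some linear coordinates, it is the union of two nonempty arrangements in disjoint sets of variables. For an edge $X$, let $A_X$ be the essential arrangement in $\C^n/X$ formed by the $H\supseteq X$. An edge $X\neq\C^n$ is \emph{indecomposable} if $A_X$ is. Put
\[
h_X=\prod_{H\not\supseteq X}l_H, \qquad X^\circ=X\setminus\V(h_X).
\]
The sets $X^\circ$ partition $\C^n$. Linear coordinates are \emph{adapted} to $X$ if $X=\V(x_1,\dots,x_{r(X)})$.
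\end{define}

\begin{define}
Let $\Der(A)$ be the $R$-module of derivations $\delta$ with $\delta(l_H)\in R\, l_H$ for all $H$. Let $\Omega^p(A)$ be the $R$-module of rational $p$-forms $w$ such that $f_{\red}w$ and $df_{\red}\wedge w$ are regular. We call $A$ \emph{free} if $\Der(A)$ is free, and \emph{tame} if each $\Omega^p(A)$ has projective dimension at most $p$. A non-reduced equation gives isomorphic modules, hence the same notions.
\end{define}

\begin{remark}\label{rmk-basic}
The following facts are standard, cf. \cite[Chapter 4]{OrlikTerao}.
\begin{enumerate}[(a)]
\item If $A$ is free, then $\Der(A)$ has a basis $\delta_1,\dots,\delta_n$ in which the coefficients of $\delta_i$ are forms of some degree $e_i$. By Saito's criterion \cite[Theorem 4.19]{OrlikTerao}, $\sum_i e_i=|A|$.
\item If $A$ is free or tame, then so is $A_X$. Indeed, $A$ agrees with $A_X\times X$ near a point of $X^\circ$. The localization of $\Der(A)$ or $\Omega^p(A)$ at that point therefore has, as a direct summand, a faithfully flat extension of the corresponding module of $A_X$ localized at the origin. The projective dimension of a graded module is detected at the origin.
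\item Let $A$ be essential and indecomposable, and let $\delta\in\Der(A)$. If $\delta$ has constant coefficients, it kills every $l_H$ and so is zero. If $\delta$ has linear coefficients, every $l_H$ is an eigenvector, and two different eigenvalues would decompose $A$. So $\delta$ is then a scalar multiple of $E=\sum_i x_i\partial_i$.
\end{enumerate}
\end{remark}

It is convenient to forget $F$ and $f'$ and to record only the exponent of each $l_H$.

\begin{define}
Let $T=\C[S]=\C[s_1,\dots,s_r]$. \emph{Weights} on $A$ are polynomials $a_H\in T$ of degree one whose linear parts $\bar a_H$ have nonnegative real coefficients. They are \emph{independent} if the $\bar a_H$ are linearly independent. Put $l^a=\prod_H l_H^{a_H}$, and let $g$ be a product of nonnegative powers of the $l_H$. Working inside $R[\frac{1}{f_{\red}}][S]l^a$, define
\[
M=D[S]l^a, \qquad Q=M/D[S]gl^a, \qquad B=\ann_T Q.
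\]
Let $u\in Q$ be the class of $l^a$, so that $B=\ann_T u$. For an edge $X$, let $g_X$ be the product of the linear factors of $g$ vanishing on $X$, and set
\[
\bar a_X=\sum_{H\supseteq X}\bar a_H,\qquad P_X=r(X)+\sum_{H\supseteq X}a_H,\qquad \rho_X=|A_X|+\deg g_X-2r(X).
\]
Note that $\bar a_X\neq0$ for $X\neq\C^n$. Define $\Pi$ by the formula in Theorem \ref{thm-free}.
\end{define}

\begin{example}\label{ex-weights}
\begin{enumerate}[(a)]
\item Take $a_H=\sum_k d_{H,k}s_k+d_H'$. Then $l^a$ and $f'F^S$ have the same logarithmic derivatives, so $B=B_{f'F}^g$. Moreover, $P_X$ and $\rho_X$ agree with \eqref{eqn-intro P}. If the $f_k$ are linear, these weights are independent.
\item The \emph{universal weights} are the variables $t_H$ of $\C[t]=\C[t_H : H\in A]$. They are independent, and any weights arise from them by the substitution $t_H\mapsto a_H$.
\end{enumerate}
\end{example}

All our filtrations are increasing, exhaustive, and zero in negative degrees. Quotients carry the induced filtration, and $\dim\emptyset=-\infty$. We use three general facts.
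\begin{enumerate}
\item[(F1)] If $m$ homogeneous elements of positive degree in a positively graded polynomial ring cut out a set of codimension at least $m$, then they form a regular sequence, and every associated prime of their ideal has height $m$ \cite[Section 2.1]{BrunsHerzog}.
\item[(F2)] Filter $T$ by degree. If $N$ is a filtered $T$-module with $\gr N$ finitely generated, then $\dim\Supp N=\dim\Supp\gr N$. Both equal the order of growth of the dimensions of the steps of the filtration.
\item[(F3)] If a linear map $\phi$ of filtered vector spaces raises the filtration by at most $e$, and the induced map $\gr\phi$ of degree $e$ is injective, then $\gr(\operatorname{coker}\phi)=\operatorname{coker}(\gr\phi)$. Indeed, injectivity says that the symbol of $\phi(v)$ is always the image of the symbol of $v$.
\end{enumerate}

\subsection{A Dimension Count} \text{ }

Filter $D[S]$ by \emph{total order}: each $\partial_i$ and $s_k$ has order one, and $R$ has order zero. The associated graded ring is $G=R[\xi_1,\dots,\xi_n][S]$. For $\delta=\sum_i c_i\partial_i\in\Der(A)$, the operator
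\[
\psi(\delta)=\delta-\sum_H a_H\frac{\delta(l_H)}{l_H}
\]
kills $l^a$. Its symbol is
\[
\sigma_\delta=\sum_i c_i\xi_i-\omega_\delta, \qquad\text{where } \omega_\delta=\sum_H\bar a_H\frac{\delta(l_H)}{l_H}\in R[S].
\]
Let $I\subseteq G$ be the ideal generated by all the $\sigma_\delta$.

\begin{lemma}\label{lemma-count}
If $(x,\xi,s)\in\V(I)$ and $x\in X^\circ$, then
\begin{equation}\label{eqn-strata}
\bar a_X(s)=0 \qquad\text{and}\qquad \xi|_X=\sum_{H\not\supseteq X}\frac{\bar a_H(s)}{l_H(x)}\, l_H|_X,
\end{equation}
where $\xi$ is viewed as a linear form on $\C^n$. Consequently:
\begin{enumerate}[\normalfont(a)]
\item the fibres of the projection $\V(I)\to\C^r$ have dimension at most $n$;
\item $\dim\V(I,f_{\red})\leq n+r-1$;
\item if $A$ is essential and the weights are independent, then
\[
\dim\V(I,f_{\red},\xi_1,\dots,\xi_n)\leq r-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates adapted to $X$, the derivations $h_X\sum_{i\leq r(X)}x_i\partial_i$ and $h_X\partial_i$, for $i>r(X)$, lie in $\Der(A)$. Evaluating their $\sigma_\delta$ at $(x,\xi,s)$ and dividing by $h_X(x)$ gives \eqref{eqn-strata}.

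Once $s$ and $x\in X^\circ$ are fixed, \eqref{eqn-strata} confines $\xi$ to an affine space of dimension $n-\dim X$. This proves (a). If $f_{\red}(x)=0$, then $X\neq\C^n$, so $s$ lies on one of the finitely many hyperplanes $\V(\bar a_X)$. Thus (a) implies (b).

For (c), fix $x\in X^\circ$ with $X\neq\C^n$ and put $\xi=0$. Since $A$ is essential, the $l_H|_X$ span the dual of $X$. So the second equation in \eqref{eqn-strata} imposes $\dim X$ independent linear conditions on the $\bar a_H(s)$ with $H\not\supseteq X$. The first imposes one condition on the remaining $\bar a_H(s)$. Hence $s$ lies in a space of dimension $r-1-\dim X$, while $x$ varies in dimension $\dim X$.
\end{proof}

\begin{prop}\label{prop-regular}
Let $A$ be free with homogeneous basis $\delta_1,\dots,\delta_n$, and let $g\neq1$. Then $\sigma_{\delta_1},\dots,\sigma_{\delta_n},g$ is a regular sequence in $G$. If $A$ is essential and the weights are independent, then so is
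\[
\sigma_{\delta_1},\dots,\sigma_{\delta_n},\ g,\ \xi_1,\dots,\xi_n .
\]
\end{prop}

\begin{proof}
These elements are homogeneous of positive degree if the $x_i$ and $\xi_i$ are given degree one and the $s_k$ degree two. The $\sigma_{\delta_i}$ generate $I$, and $\V(g)\subseteq\V(f_{\red})$. Now apply (F1) to parts (b) and (c) of Lemma \ref{lemma-count}.
\end{proof}

Taking $g=f_{\red}$, we see that $f_{\red}$ is a nonzerodivisor on $G/I$ when $A$ is free. The next proposition extends this to tame arrangements. It is not needed for Theorem \ref{thm-free}.

\begin{prop}\label{prop-tame} \text{\normalfont (Compare to \cite{CDFV,Walther,BathAnn})}
If $A$ is tame, then $f_{\red}$ is a nonzerodivisor on $G/I$.
\end{prop}

\begin{proof}
We use the acyclicity lemma \cite[Lemme 1.8]{PeskineSzpiro}. It says that if $0\to L_n\to\dots\to L_0$ is a complex of finite modules over a Noetherian local ring, with $\depth L_i\geq i$ and with $H_i(L)$ of finite length for all $i>0$, then $H_i(L)=0$ for all $i>0$.

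Logarithmic forms are closed under exterior products and under contraction $\iota_\delta$ with $\delta\in\Der(A)$ \cite[Section 1]{Saito}. So $K^\bullet=\Omega^\bullet(A)\otimes_R G$ is a complex under left multiplication by
\[
\eta=\sum_i\xi_i\,dx_i-\sum_H\bar a_H\frac{dl_H}{l_H},
\]
and $\iota_\delta(\eta\wedge w)+\eta\wedge\iota_\delta w=\sigma_\delta w$. Hence $I+(f_{\red})$ kills the cohomology of $\overline K=K/f_{\red}K$. Let $\nu=dx_1\wedge\dots\wedge dx_n/f_{\red}$. Then $\Omega^n(A)=R\nu$ and $\Omega^{n-1}(A)=\{\iota_\delta\nu \mid \delta\in\Der(A)\}$, so $H^n(K)\simeq G/I$.

Suppose $\bigoplus_{p<n}H^p(\overline K)\neq0$, and let $\mathfrak p$ be a minimal prime of its support. By Lemma \ref{lemma-count}(b), $\mathfrak p$ has height at least $n+1$. Tameness and the Auslander--Buchsbaum formula give $\depth K^p_{\mathfrak p}\geq n+1-p$. As $K^p$ is torsion free, $\depth\overline K{}^p_{\mathfrak p}\geq n-p$. The acyclicity lemma, applied to $L_i=\overline K{}^{n-i}_{\mathfrak p}$, contradicts the choice of $\mathfrak p$. Thus $H^{n-1}(\overline K)=0$, and the long exact sequence shows that $f_{\red}$ is injective on $H^n(K)$.
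\end{proof}

\subsection{A Presentation of $Q$ and the Principality of $B$} \text{ }

\begin{prop}\label{prop-presentation} \text{\normalfont (Compare to Theorem 1.1 of \cite{Bath})}
Let $A$ be free or tame. Then $\gr Q=G/(I,g)$, and $Q$ is the quotient of $D[S]$ by the left ideal generated by $g$ and the $\psi(\delta)$, $\delta\in\Der(A)$.
\end{prop}

\begin{proof}
Suppose $\Theta\in D[S]$ has total order $m$ and kills $l^a$. The operator $\psi(f_{\red}\partial_i)$ differs from $f_{\red}\partial_i$ by an element of $R[S]$ of order at most one. So after inverting $f_{\red}$ we can divide $\Theta$ by these operators until no derivative remains. Clearing denominators gives
\[
f_{\red}^N\Theta=\sum_i\Theta_i\,\psi(f_{\red}\partial_i)+p,
\]
with $\Theta_i\in D[S]$ of total order less than $m$ and $p\in R[S]$. Applying both sides to $l^a$ shows that $p=0$. Hence $f_{\red}^N$ times the symbol of $\Theta$ lies in $I$. Since $f_{\red}$ is a nonzerodivisor on $G/I$, the symbol itself lies in $I$. Therefore $\gr M=G/I$, and by induction on the order the $\psi(\delta)$ generate the annihilator of $l^a$. This gives the presentation of $Q$.

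Next write $gl^a=l^{a'}$. The weights $a'$ and $a$ have the same linear parts. So $M'=D[S]l^{a'}$, filtered by means of its own generator, also has $\gr M'=G/I$. The inclusion $M'\to M$ induces multiplication by $g$ on $G/I$, which is injective because $g$ divides a power of $f_{\red}$. By (F3), $\gr Q=G/(I,g)$.
\end{proof}

\begin{prop}\label{prop-principal} \text{\normalfont (Compare to Theorem 1.1 of \cite{BathNote})}
Let $A$ be free. If $b\in T$ and $bJ\subseteq B$ for an ideal $J\subseteq T$ with $\dim\V(J)\leq r-2$, then $b\in B$. In particular, $B$ is principal.
\end{prop}

\begin{proof}
Suppose $bu\neq0$, so that $g\neq1$. The symbol of $bu$ is a nonzero element of $\gr Q=G/(I,g)$. By Proposition \ref{prop-regular} and (F1), its support has dimension $n+r-1$. On the other hand, it is killed by the ideal $\gr J$ of top degree forms of elements of $J$, and $\dim\V(\gr J)\leq r-2$ by (F2). By Lemma \ref{lemma-count}(a), its support has dimension at most $n+r-2$. This is a contradiction.

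For the last claim, if $B\neq0$ write $B=bJ$ with $b$ the greatest common divisor of the elements of $B$. Then $\dim\V(J)\leq r-2$, so $b\in B$.
\end{proof}

\section{The Quotient of $Q$ by the Partial Derivatives}

Here we reduce the study of $B$ to that of smaller arrangements and of finitely generated $T$-modules $W_j$. The first two subsections apply to every arrangement. In the third we compute the supports of the $W_j$ in the free case.

\subsection{Two Inclusions} \text{ }

From now on we grade by $\deg x_i=1$, $\deg\partial_i=-1$, and $\deg s_k=\deg l^a=0$. Then $Q$ is a graded module with
\begin{equation}\label{eqn-pieces}
Q_j=\sum_{\alpha\in\mathbb N^n}\partial^\alpha\, T R_{j+|\alpha|}\,u .
\end{equation}

\begin{define}
Let $W=Q/\sum_i\partial_iQ$. Its graded piece $W_j=Q_j/\sum_i\partial_iQ_{j+1}$ is a $T$-module. By \eqref{eqn-pieces} it is generated by the image of $R_ju$, so it is finitely generated.
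\end{define}

\begin{lemma}\label{lemma-inclusions}
For all $j, N\geq0$,
\[
\ann_T(Q_N)\cdot\prod_{i=0}^{N-1}\ann_T(W_i)\ \subseteq\ B\ \subseteq\ \ann_T(W_j).
\]
If $A$ is essential, then $P_0+j$ kills $W_j$.
\end{lemma}

\begin{proof}
The second inclusion is clear. The definition of $W_i$ gives $\ann_T(Q_{i+1})\ann_T(W_i)\subseteq\ann_T(Q_i)$, and the first inclusion follows because $u\in Q_0$. For $v\in R_j$, Euler's identity gives $(P_0+j)vu=\sum_i\partial_i x_i vu$.
\end{proof}

\subsection{Passing to an Edge} \text{ }

Let $B_X\subseteq T$ be the ideal attached to the arrangement $A_X$, the weights $(a_H)_{H\supseteq X}$, and the polynomial $g_X$. For $X=\C^n$ this means $B_X=T$. The following form of localization is well known, cf. Subsection 4.1 of \cite{Bath}.

\begin{lemma}\label{lemma-local}
A polynomial $b\in T$ lies in $B_X$ if and only if some power of $h_X$ kills $bu$. Consequently:
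\begin{enumerate}[\normalfont(a)]
\item $B\subseteq B_X$, with equality when $X$ is the intersection of all the hyperplanes;
\item if $A$ is essential and $b\in B_X$ for all edges $X\neq0$, then $bQ_N=0$ for $N\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D'=D[S][\frac{1}{h_X}]$ and $l_X^a=\prod_{H\supseteq X}l_H^{a_H}$. A power of $h_X$ kills $bu$ exactly when $bl^a\in D'gl^a$. Conjugation by $\prod_{H\not\supseteq X}l_H^{a_H}$ is an automorphism of $D'$, and $g/g_X$ is a unit of $D'$. So this condition is equivalent to $bl_X^a\in D'g_Xl_X^a$, which certainly holds if $b\in B_X$.

Conversely, suppose $h_X^mb\,l_X^a=\Theta g_Xl_X^a$ with $\Theta\in D[S]$. Use adapted coordinates and write $\Theta$ with the derivatives on the right. Terms involving a $\partial_i$ with $i>r(X)$ act by zero and may be dropped. Then substitute for the $x_i$ with $i>r(X)$ the coordinates of a point of $X^\circ$. This turns $h_X$ into a polynomial with nonzero constant term, so the degree zero part of the resulting equation shows that $b\in B_X$.

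Part (a) follows, since $h_X=1$ in the case mentioned. In (b), the $h_X$ with $X\neq0$ have no common zero outside the origin. By the Nullstellensatz, $R_jbu=0$ for all large $j$. Now use \eqref{eqn-pieces}.
\end{proof}

\subsection{The Support of $W_j$} \text{ }

\begin{prop}\label{prop-support} \text{\normalfont (Compare to Theorem 1.3 of \cite{GWX})}
Let $A$ be free, essential, and indecomposable, let the weights be independent, and let $g\neq1$. Then $\Supp W_j=\V(P_0+j)$ for $0\leq j\leq\rho_0$, and $\dim\Supp W_j\leq r-2$ for $j>\rho_0$.
\end{prop}

\begin{proof}
By Remark \ref{rmk-basic}, $\Der(A)$ has a homogeneous basis with $\delta_1=E$ and $e_2,\dots,e_n\geq2$. We start from $\gr Q=G/(I,g)$. Because the partial derivatives commute, $\partial_i$ acts on $Q/(\partial_1Q+\dots+\partial_{i-1}Q)$, and it induces multiplication by $\xi_i$ on the associated graded module. Proposition \ref{prop-regular} lets us apply (F3) to $\partial_1,\dots,\partial_n$ in turn. The result is
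\begin{equation}\label{eqn-grW}
\gr W=G/(I,g,\xi_1,\dots,\xi_n)=R[S]/(g,\ \bar a_0,\ \omega_{\delta_2},\dots,\omega_{\delta_n}),
\end{equation}
where we used $\omega_E=\bar a_0$. The filtration is by graded subspaces, so $\gr W_j$ is the part of \eqref{eqn-grW} of degree $j$ in $x$. It is a finitely generated $T$-module supported in the hyperplane $\V(\bar a_0)$.

Let $U$ be the set of $\lambda\in\V(\bar a_0)$ with $\bar a_X(\lambda)\neq0$ for all edges $X\neq0,\C^n$. As the weights are independent, $U$ is open and dense in $\V(\bar a_0)$. The fibre of \eqref{eqn-grW} at $\lambda\in U$ is the quotient of $R$ by the $n$ forms
\[
g,\ \omega_{\delta_2}(x,\lambda),\ \dots,\ \omega_{\delta_n}(x,\lambda),
\]
of positive degrees $\deg g,\ e_2-1,\dots,e_n-1$. Let $x\in X^\circ$ be a common zero of these forms. Then $X\neq\C^n$ because $g(x)=0$. Also $(x,0,\lambda)\in\V(I)$, so $\bar a_X(\lambda)=0$ by \eqref{eqn-strata}. Hence $X=0$. By (F1) the forms are a regular sequence, and the fibre has Hilbert series
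\[
(1+z+\dots+z^{\deg g-1})\prod_{i=2}^n(1+z+\dots+z^{e_i-2}).
\]
This polynomial has degree $\deg g-1+\sum_{i\geq2}(e_i-2)=\deg g+|A|-2n=\rho_0$, and all its coefficients up to that degree are positive.

By Nakayama's lemma, $\Supp\gr W_j$ contains $U$ if $0\leq j\leq\rho_0$ and misses $U$ if $j>\rho_0$. Its dimension is $r-1$ in the first case and at most $r-2$ in the second. By (F2) the same is true of $\Supp W_j$, which is a closed subset of the hyperplane $\V(P_0+j)$ by Lemma \ref{lemma-inclusions}.
\end{proof}

\section{The Zero Locus in the Tame and Free Cases}

The second inclusion of Lemma \ref{lemma-inclusions} produces zeroes of $B$, and the first produces an element of $B$. We treat these in turn and then compare them. The weights are now arbitrary.

\subsection{Hyperplanes Inside $\V(B)$} \text{ }

\begin{prop}\label{prop-zeroes}
Let $X\subseteq\V(g)$ be an indecomposable edge. Then $\V(P_X+j)\subseteq\V(B)$ in each of the following cases:
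\begin{enumerate}[\normalfont(a)]
\item $A$ is tame and $0\leq j<\deg g_X$;
\item $A$ is free and $0\leq j\leq\rho_X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lemma-local}(a) and Remark \ref{rmk-basic}(b), we may replace $A$ by $A_X$. So $A$ is essential and indecomposable, $X=0$, and $g\neq1$. Recall that $\Supp W_j\subseteq\V(B)$ by Lemma \ref{lemma-inclusions}.

(a) Write $g=g'g''$ with $\deg g'=j$. Replacing $l^a$ by $g'l^a$ and $g$ by $g''\neq1$ replaces $Q$ by a submodule and $P_0$ by $P_0+j$. So we may assume $j=0$. By Proposition \ref{prop-presentation}, $W$ is the quotient of the right module $D[S]/\sum_i\partial_iD[S]\simeq R[S]$ by the images of right multiplication by $g$ and by the homogeneous $\psi(\delta)$. This right module lives in nonnegative degrees. By Remark \ref{rmk-basic}(c), all of these operators have positive degree, apart from the scalar multiples of $\psi(E)=\sum_i\partial_ix_i-P_0$. Hence $W_0=T/(P_0)$.

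(b) Let $W_j^{\mathrm{univ}}$ be the module attached to the universal weights. The presentation in Proposition \ref{prop-presentation} is compatible with the substitution $t_H\mapsto a_H$, so
\[
W_j=W_j^{\mathrm{univ}}\otimes_{\C[t]}T .
\]
Since $W_j^{\mathrm{univ}}$ is finitely generated, $\Supp W_j$ is the preimage of $\Supp W_j^{\mathrm{univ}}$. By Proposition \ref{prop-support}, this preimage is $\V(P_0+j)$.
\end{proof}

\subsection{A Polynomial in $B$} \text{ }

\begin{prop}\label{prop-element} \text{\normalfont (Compare to Proposition 10 of \cite{Maisonobe})}
\begin{enumerate}[\normalfont(a)]
\item For any $A$, the ideal $B$ contains a product of polynomials of the form $P_X+j$, with $X$ indecomposable and $j\geq0$ an integer.
\item If $A$ is free, then $\Pi\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
A functional equation remains true under the substitution $t_H\mapsto a_H$, so we may assume the weights are independent. We induct on the rank of $A$. By Lemma \ref{lemma-local}(a) we may assume $A$ is essential. We may also assume $g\neq1$, since otherwise $B=T$.

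If $A$ is decomposable, its two parts are of the form $A_X$ and have smaller rank. Each indecomposable edge of $A$ comes from exactly one of them. Their functional equations involve disjoint sets of the $x_i$, and multiplying them proves both claims. So let $A$ be indecomposable.

(a) By induction, for each $X\neq0$ the ideal $B_X$ contains a product of the required kind. Let $b$ be the product of all of these. By Lemma \ref{lemma-local}(b) and Lemma \ref{lemma-inclusions}, $b\prod_{j=0}^{N-1}(P_0+j)\in B$ for $N\gg0$.

(b) Write $\Pi=b\prod_{j=0}^{\rho_0}(P_0+j)$. For each $X\neq0$, the analogue of $\Pi$ for $A_X$ divides $b$, so $b\in B_X$ by induction. By Lemma \ref{lemma-local}(b), $bQ_N=0$ for some $N>\rho_0$. Lemma \ref{lemma-inclusions} now gives
\[
\Pi\cdot J\subseteq B, \qquad\text{where } J=\prod_{\rho_0<j<N}\ann_T(W_j).
\]
By Proposition \ref{prop-support}, $\dim\V(J)\leq r-2$. By Proposition \ref{prop-principal}, $\Pi\in B$.
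\end{proof}

\subsection{The Formulae} \text{ }

We use the weights of Example \ref{ex-weights}(a), for which $B=B_{f'F}^g$.

\begin{proof}[Proof of Theorem \ref{thm-tame}]
Here $P_X=d_Xs+r(X)+d_X'$. By Proposition \ref{prop-element}(a), every point of $\V(B)$ has the form $-i/d_X$ with $X$ indecomposable and $i\geq r(X)+d_X'$. Such a point lies in $[-1,0)$ exactly when $i\leq d_X$. Conversely, if $r(X)+d_X'\leq i\leq d_X$, then $j=i-r(X)-d_X'$ satisfies $0\leq j<d_X-d_X'=\deg g_X$. So $-i/d_X\in\V(B)$ by Proposition \ref{prop-zeroes}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-free}]
The ideal $B$ is principal by Proposition \ref{prop-principal} and contains $\Pi$ by Proposition \ref{prop-element}(b). By Proposition \ref{prop-zeroes}(b), $\V(\Pi)\subseteq\V(B)$, so the two loci are equal.

If the $f_k$ are linear, the weights are independent, so no two of the factors $P_X+j$ are proportional. Then $\Pi$ is squarefree, and it divides every element of $B$. Hence $B=T\cdot\Pi$. The statement on the Bernstein--Sato polynomial is the case $F=(f)$, $f'=1$.
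\end{proof}

\begin{remark}\label{rmk-comparison}
The products in Theorem 1.4 of \cite{Bath} run over all indecomposable edges. An edge $X\not\subseteq\V(g)$ has $d_X=d_X'$, so it contributes a factor there only if $d_{X,\red}\geq2r(X)$. This excludes $r(X)=1$. Under the hypothesis $\deg f'\leq4$ of that theorem, we also have $d_{X,\red}\leq d_X'\leq4$, which forces $r(X)=2$ and $d_{X,\red}=d_X'=4$. So Bath's product equals $\Pi$, except when $f'$ consists of four distinct hyperplanes through a rank two edge on which $g$ does not vanish identically. In particular, the two products always agree when $f'=1$.

In the exceptional case the extra factor has to be removed. Take $f'=xy(x+y)(x-y)$ and $g=z$. Then $f=f'g$ is free; let $F$ list its five linear factors in this order. We have
\[
\partial_z\,(zf'F^S)=(s_5+1)f'F^S ,
\]
so $s_5+1\in B_{f'F}^g$. The unrestricted product, however, is $(s_5+1)(s_1+s_2+s_3+s_4+6)$. The formula in Corollary 1.2 of \cite{GWX} carries the same restriction on edges as ours.
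\end{remark}

\end{document}
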